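\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}

\begin{document}

\title{The degree of a Hadamard product of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Bocci--Carlini--Kileel degree formula for Hadamard products of generic linear spaces, with repeated factors allowed. The proof counts the points on one coordinate subspace. It applies as soon as the ambient dimension exceeds the sum of the dimensions of the factors, and this bound is sharp.
\end{abstract}

\keywords{Hadamard products, linear spaces, degree, identifiability}
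\subjclass[2020]{14N05, 14M99}

\maketitle

\section{Introduction}

Points of projective space can be multiplied one coordinate at a time:
\[
[a_0:\dots:a_n]\star[b_0:\dots:b_n]=[a_0b_0:\dots:a_nb_n].
\]
The resulting operation on varieties, the Hadamard product, arose in algebraic statistics (\cite{CMS,CTY}). In \cite{BCK}, Bocci, Carlini and Kileel study it for linear spaces. Their principal result, \cite[Theorem 6.8]{BCK}, concerns generic linear spaces $L_1,\dots,L_r\subset\PP^n$ of dimensions $m_1,\dots,m_r$, the distinct ones occurring $r_1,\dots,r_k$ times. For large $n$, it says that $L_1\star\dots\star L_r$ has dimension $m=m_1+\dots+m_r$ and degree
\[
\frac{1}{r_1!\cdots r_k!}\binom{m}{m_1,\dots,m_r}.
\]
Their proof has two parts. One is tropical, and uses the multiplicity formula for Minkowski sums of tropical varieties and stable intersection. The other is an identifiability theorem, which rests on generalized Vandermonde determinants and needs $n$ to be large.

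For pairwise distinct factors, Calussi, Carlini, Fatabbi and Lorenzini found a proof without tropical geometry (\cite[\S\S 2--3]{CCFL}). By computing the rank of a Khatri--Rao product, they identify $L_1\star\dots\star L_r$ with a Segre variety, whose degree is known, when $n\geq N=\prod(m_i+1)-1$. Generic projection then extends the formula to $n\geq\max\{N-m,m+1\}$. Hypersurfaces which are products of two generic linear spaces are studied in \cite[\S 5]{KV}, and fibres of the product map for two factors are counted in \cite{CDG}. The dimension of a product of distinct generic factors is known for all $n$ (\cite[Theorem 1.2]{Bal}, \cite[Theorem 5.1]{ADT}).

This note proves the whole formula from one observation. A point of $L_i$ has at most $m_i$ zero coordinates. So a product $p_1\star\dots\star p_r$ satisfies $x_1=\dots=x_m=0$ exactly when the factors divide these $m$ zeros among themselves, and the formula counts the ways of doing so. To see that this count is the degree, we need only unique factorization of polynomials and the inverse function theorem. We use no tropical geometry, no rank computation, no prior identifiability result, and not even the degree of the Segre variety.

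In Section 2, we fix notation and recall how a degree is read from a projection.

In Section 3, for completeness, we give the short argument with binary forms which shows that powers of a line are linear (\cite[Theorem 3.4]{BCK}). It is not used later.

In Section 4, we prove the degree formula (Theorem \ref{degree}) for every $n>m$. For $r$ distinct lines, for instance, this means $n\geq r+1$, where \cite[Remark 6.9]{BCK} asks for $n\geq 2^r-1$. Generic identifiability in the same range comes out as a consequence (Corollary \ref{ident}).

\section{Preliminaries}

The ground field is $\CC$, and $x_0,\dots,x_n$ are the coordinates of $\PP^n$.

\begin{Def}
The {\em Hadamard product} $X_1\star\dots\star X_r$ of varieties $X_i\subset\PP^n$ is the Zariski closure of the set of those products $p_1\star\dots\star p_r$, with $p_i\in X_i$, which have a non-zero coordinate. When all $X_i$ equal $X$, we write $X^{\star r}$.
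\end{Def}

\begin{Def}
A linear space $L\subset\PP^n$ is {\em uniform} if none of its Pl\"ucker coordinates is zero.
\end{Def}

A generic linear space is uniform. If $L$ is uniform of dimension $\ell$, then any $\ell+1$ of the $x_j$ restrict to a system of homogeneous coordinates on $L$. Hence:
\begin{itemize}
\item[(U1)] A point of $L$ has at most $\ell$ zero coordinates.
\item[(U2)] For each $S\subset\{1,\dots,n\}$ of size $\ell$, exactly one point $p\in L$ has {\em zero set} $\{j:x_j(p)=0\}$ equal to $S$. The functions $x_j/x_0$, for $j\in S$, are local coordinates on $L$ centered at $p$.
\end{itemize}

\begin{Rmk}\label{proj}
We use the classical description of degree by projection (\cite[Chapters 2 and 5]{Mum}). Let $X\subset\PP^n$ be an irreducible projective variety, and let $\pi:X\to\PP^m$ be a linear projection whose center misses $X$. Then $\pi$ is finite, and if it is dominant, then $\dim X=m$ and a general fibre has $\deg X$ points. A non-empty Euclidean open set $U\subset\PP^m$ is Zariski dense. So if all fibres over $U$ have exactly $e\geq1$ points, then $\dim X=m$ and $\deg X=e$.
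\end{Rmk}

\section{Powers of a line}

We claim no novelty in this section. The argument combines the product rule for Reed--Solomon codes (see \cite{Ran}) with the factorization of binary forms, and the evaluation map already appears in \cite[Proposition 3.6 and Corollary 6.5]{BCK}. A line is uniform exactly when none of its points has two zero coordinates, which is the hypothesis of \cite[Theorem 3.4]{BCK}.

\begin{Thm}\label{line}
If $L\subset\PP^n$ is a uniform line and $r\geq1$, then $L^{\star r}$ is linear, of dimension $\min\{r,n\}$.
\end{Thm}

\begin{proof}
Write $L$ as the row span of a matrix with columns $c_0,\dots,c_n\in\CC^2$. By uniformity, these give $n+1$ distinct points of $\PP^1$. For a binary form $F$, put $\mathrm{ev}(F)=(F(c_0),\dots,F(c_n))$. The cone over $L$ is the image of the linear forms, and $\mathrm{ev}$ takes products to Hadamard products. Every binary form splits into linear factors, so the cone over $L^{\star r}$ is the image of the vector space of all forms of degree $r$. By Lagrange interpolation, this image has dimension $\min\{r+1,n+1\}$.
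\end{proof}

\section{Products of linear spaces}

\subsection{A numerical example}

The smallest non-linear case shows the method.

\begin{Ex}\label{quadric}
In $\PP^3$, let $L$ and $M$ be the lines joining $[1:1:1:1]$ to $[0:1:2:3]$ and to $[0:1:3:4]$, respectively. Both are uniform. For $p\in L$ and $q\in M$, the product $p\star q$ lies on the line $x_1=x_2=0$ just when one factor has $x_1=0$ and the other has $x_2=0$. There are two possibilities:
\begin{align*}
[1:0:-1:-2]\star[3:2:0:-1]&=[3:0:0:2],\\
[2:1:0:-1]\star[1:0:-2:-3]&=[2:0:0:3].
\end{align*}
The two points are distinct, and the proof of Theorem \ref{degree} deduces from this that $L\star M$ is a quadric surface.
\end{Ex}

\subsection{A coordinate section}

Let $L_1,\dots,L_r\subset\PP^n$ be uniform linear spaces of dimensions $m_1,\dots,m_r$. Suppose the list has $k$ distinct members, occurring $r_1,\dots,r_k$ times. As is implicit in \cite{BCK}, a repeated member must have positive dimension: otherwise the formula would give degree $1/2$ to the square of a point. Put
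\[
m=m_1+\dots+m_r,\qquad d=\binom{m}{m_1,\dots,m_r},\qquad g=r_1!\cdots r_k!,
\]
and assume $n\geq m$. Write $P=L_1\times\dots\times L_r$ and $X=L_1\star\dots\star L_r$.

By (U1), a product of points $p_i\in L_i$ has at most $m$ zero coordinates, so $x_0,\dots,x_m$ cannot all vanish on it. Multiplication is therefore a morphism $\mu$ on the whole of $P$. Its image is closed and irreducible, and so equals $X$. We obtain morphisms
\[
P\xrightarrow{\ \mu\ }X\xrightarrow{\ \pi\ }\PP^m,\qquad \pi(x)=[x_0:\dots:x_m].
\]
Set $f=\pi\circ\mu$ and $o=[1:0:\dots:0]\in\PP^m$.

By a {\em partition} we mean a tuple $B=(B_1,\dots,B_r)$ of disjoint sets with union $\{1,\dots,m\}$ and $|B_i|=m_i$. There are $d$ partitions. By (U2), there is a unique point $p_B\in P$ whose $i$-th entry has zero set $B_i$ for each $i$.

Let $G$ be the group of permutations $\sigma$ of $\{1,\dots,r\}$ with $L_{\sigma(i)}=L_i$ for all $i$. It has order $g$. It acts on $P$ and on partitions by permuting entries, with $\sigma p_B=p_{\sigma B}$ and $\mu\circ\sigma=\mu$. The action on partitions is free, because the blocks being permuted are disjoint and non-empty. Thus there are $d/g$ orbits.

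\begin{Lem}\label{fibre}
The fibre $f^{-1}(o)$ consists of the $d$ points $p_B$, and the differential of $f$ is invertible at each of them.
\end{Lem}

\begin{proof}
We have $f(p_1,\dots,p_r)=o$ if and only if the zero sets of the $p_i$ cover $\{1,\dots,m\}$. These sets have sizes at most $m_i$, so they cover exactly when they form a partition.

Fix $B$. For $j\in B_i$, put $t_j=(x_j/x_0)(p_i)$. By (U2), $t_1,\dots,t_m$ are local coordinates on $P$ centered at $p_B$. For $j\in B_i$, the $j$-th affine coordinate of $f$ is
\[
t_j\cdot\prod_{h\neq i}(x_j/x_0)(p_h).
\]
The product over $h$ is non-zero at $p_B$, since $j\notin B_h$. So the Jacobian matrix at $p_B$ is diagonal and invertible.
\end{proof}

From now on, {\em generic} means that the $k$ distinct spaces are chosen in a dense Zariski open subset of the product of their Grassmannians.

\begin{Lem}\label{separate}
Let $n>m$ and let the $L_i$ be generic. If the partitions $B$ and $C$ lie in different $G$-orbits, then $\mu(p_B)\neq\mu(p_C)$.
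\end{Lem}

\begin{proof}
This is a Zariski open condition on uniform spaces, so one instance suffices. Start with any uniform spaces, and write $L_i$ as the row span of an $(m_i+1)\times(n+1)$ matrix $A_i$, using the same matrix for repeated spaces. Now treat the entries of the last columns of these $k$ matrices as independent variables, and keep the other columns fixed. Let $a_i$ denote the last column of $A_i$.

Scaled so that $x_0=1$, the $i$-th entry of $p_B$ is $v_iA_i$ for a non-zero row vector $v_i$. This vector is determined by the columns indexed by $\{0\}\cup B_i$, so it is constant, as $n>m$. Hence the coordinate $x_n/x_0$ of $\mu(p_B)$ is a product of linear forms in our variables:
\[
F_B=(v_1a_1)(v_2a_2)\cdots(v_ra_r).
\]
Even up to a scalar, the factor $v_ia_i$ determines the pair $(L_i,B_i)$. Indeed, its variables tell us which of the $k$ matrices is $A_i$, and its coefficients give $B_i=\{1\leq j\leq m:(v_iA_i)_j=0\}$. By unique factorization, $F_B$ determines the pairs $(L_i,B_i)$ up to order, that is, the orbit of $B$.

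Different orbits therefore give different polynomials. For general values of the last columns, these polynomials take different values and the spaces remain uniform.
\end{proof}

\subsection{Degree formula}

By the two lemmas, $\pi^{-1}(o)$ has $d/g$ points. It remains to check that the nearby fibres do too.

\begin{Thm}\label{degree}
Let $L_1,\dots,L_r\subset\PP^n$ be generic linear spaces, with dimensions $m_1,\dots,m_r$ and multiplicities $r_1,\dots,r_k$ as above. If $n>m=m_1+\dots+m_r$, then
\[
\dim(L_1\star\dots\star L_r)=m,\qquad
\deg(L_1\star\dots\star L_r)=\frac{1}{r_1!\cdots r_k!}\binom{m}{m_1,\dots,m_r}.
\]
\end{Thm}

\begin{proof}
We use the Euclidean topology. For one partition $B$ in each orbit, choose an open neighbourhood $W_B$ of $p_B$, and put $W_{\sigma B}=\sigma W_B$ for $\sigma\in G$. If the neighbourhoods are small enough, then they are pairwise disjoint, and:
\begin{itemize}
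\item $f$ maps each $W_B$ bijectively onto an open neighbourhood of $o$, by Lemma \ref{fibre} and the inverse function theorem;
\item $\mu(W_B)\cap\mu(W_C)=\emptyset$ for $B$ and $C$ in different orbits, by Lemma \ref{separate} and continuity.
\end{itemize}
The set
\[
U=\Big(\bigcap_B f(W_B)\Big)\setminus f\Big(P\setminus\bigcup_B W_B\Big)
\]
is open because $P$ is compact, and it contains $o$ by Lemma \ref{fibre}.

For $y\in U$, the fibre $f^{-1}(y)$ consists of exactly one point $q_B$ in each $W_B$. Since $f$ is $G$-invariant, $q_{\sigma B}=\sigma q_B$. So $\mu(q_B)=\mu(q_C)$ if and only if $B$ and $C$ lie in the same orbit. Hence $\pi^{-1}(y)=\mu(f^{-1}(y))$ has exactly $d/g$ points. Remark \ref{proj} now gives $\dim X=m$ and $\deg X=d/g$.
\end{proof}

\begin{Rmk}
Two ingredients have counterparts in \cite{BCK}. Our $d$ partitions are the ones which give the multiplicity of a cone in the tropical proof; here they index actual points. Unique factorization of a product of linear forms is used in \cite[Corollary 6.5]{BCK}. There the product is first recovered from its values at $n+1$ points, and this is what forces $n$ to be large. We only have to tell finitely many products apart, and one spare coordinate is enough for that.
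\end{Rmk}

\begin{Cor}\label{ident}
Under the hypotheses of Theorem \ref{degree}, a general point of $X$ can be written as $p_1\star\dots\star p_r$ with $p_i\in L_i$ in only one way, up to the action of $G$.
\end{Cor}

\begin{proof}
The points of $X$ whose fibre under $\mu$ is a single $G$-orbit form a constructible set. By the proof above, this set contains the non-empty Euclidean open subset $\pi^{-1}(U)$ of the irreducible variety $X$. Hence it contains a dense Zariski open subset.
\end{proof}

\begin{Rmk}
The bound $n>m$ is sharp. If $n<m$, then $X$ cannot have dimension $m$. If $n=m$, then Lemma \ref{fibre} still holds, with $f=\mu$, and shows that $\mu$ maps $P$ onto $\PP^m$ with degree $d$. In that case $\deg X=1$ and a general point has $d/g$ factorizations up to $G$. So both Theorem \ref{degree} and Corollary \ref{ident} fail for $n=m$ whenever $d>g$.

In particular, let $L\subset\PP^n$ be generic of dimension $\ell\geq1$, and let $r\geq2$. Then $d/g=(r\ell)!/\big((\ell!)^r\,r!\big)$ equals $1$ just for $\ell=1$. Thus $L^{\star r}$ is generically identifiable if and only if either $n>r\ell$, or $\ell=1$ and $n=r$. For generic $L$, this settles the question raised in \cite[Remark 6.6]{BCK}.
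\end{Rmk}

\end{document}
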